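\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BE}{{\mathbb E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}

\title{A short proof of the threshold formula\\ for a simple limit order book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a limit order book with iid arrivals, trade eventually concentrates between two prices $\kappa_b$ and $\kappa_a$. Yudovina characterized these prices by a boundary value problem and computed them for uniform arrivals. We give a short, self-contained proof of her theorem. We use the solution of the boundary value problem to assign a weight to each order, and apply the strong law for martingales to the total weight of the book. No discretization, coupling or subsequential limit is needed. The same weights give the long-run distribution of the highest bid.
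\end{abstract}

\section{Introduction}

A limit order book stores offers to buy (bids) and offers to sell (asks) until a counterparty arrives. We study the model in which orders have unit size, are never cancelled, and arrive independently of the state of the book. It goes back to Stigler \cite{Stigler} and to Luckock \cite{Luckock}, who analysed it under an assumption of stationarity. Yudovina \cite{Yudovina} showed that there are thresholds $\kappa_b$ and $\kappa_a$ beyond which orders eventually cease to be executed. Her main theorem identifies them through a differential equation; for uniform prices, $\kappa_b=1-\kappa_a=0.2178\ldots$

The proof in \cite{Yudovina} obtains the thresholds from a 0--1 law, compares the book with binned books by monotone couplings, derives balance equations along a random sequence of times, and lets the bins shrink. Kelly and Yudovina \cite{KY} develop this approach for densities bounded above and below, and add fluid limits to prove recurrence and to find the limiting law of the highest bid. Swart \cite{Swart} determines when a book restricted to a price interval is positive recurrent. For the thresholds of the unrestricted book he refers to \cite{KY}, and leaves the general case as a conjecture.

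Our proof runs in the opposite direction to those of \cite{Yudovina,KY}: we start from a solution of the differential equation and verify that its endpoints are the thresholds. The tool is a sum of price-dependent weights over the orders in the book. This tool, and the idea of choosing the weights to solve a differential equation, are due to Swart \cite{Swart} (see also \cite{Swart_rank}), who builds a Lyapunov function from such sums. What we add is their use in the unrestricted book, exactly at the thresholds. We exhibit a weighted sum whose drift is never negative and is at least 1 whenever the highest bid is below the proposed threshold, although the sum itself is nonpositive at all such times. Those times must therefore be rare, and the theorem follows quickly.

We use no result from the papers above. Besides the ordinary strong law of large numbers, we need three textbook facts \cite{Williams}, each holding almost surely: a martingale with bounded increments is $o(n)$; a nonnegative supermartingale converges; and events whose conditional probabilities given the past are bounded away from zero occur infinitely often.

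\subsection{Basic notation}

We write $\one\{E\}$ for the indicator of an event and $\one_A$ for that of a set. Statements about random quantities, including $o(n)$ estimates, hold almost surely.

\section{Model}

The book starts empty, and iid orders arrive one at a time. Each is a bid or an ask with probability $1/2$. Bid prices have density $f_b$ and distribution function $F_b$; ask prices have density $f_a$ and distribution function $F_a$. As in the main theorem of \cite{Yudovina}, the two price distributions are mutually absolutely continuous. Define the supply and demand functions and the range of prices by
\[
S=F_a,\qquad D=1-F_b,\qquad I=\{0<F_b<1\}=\{0<F_a<1\}.
\]
All prices are distinct and lie in the open interval $I$.

Only the sequence of arrivals affects the thresholds, so we measure time by the number of arrivals. Let $\beta_n$ be the highest bid and $\alpha_n$ the lowest ask after $n$ arrivals, with $\beta_n=-\infty$ or $\alpha_n=\infty$ if that side is empty. If the next order is a bid priced above $\alpha_n$, it is executed together with the lowest ask and both leave. If it is an ask priced below $\beta_n$, it is executed together with the highest bid. Any other order joins the book. Thus $\beta_n<\alpha_n$ always. The thresholds of \cite{Yudovina} are
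\[
\kappa_b=\liminf_{n\to\infty}\beta_n,\qquad \kappa_a=\limsup_{n\to\infty}\alpha_n .
\]
We do not need to know in advance that they are deterministic.

Reflecting the price axis and exchanging bids with asks gives a model of the same kind, with the roles of $S$ and $D$ exchanged. This is what we mean by symmetry below.

\section{Results}

For $p\in I$, consider the initial value problem
\begin{equation}\label{ode}
\left(-\frac{1-F_b}{f_a}\,\bigl(F_a\varpi^b\bigr)'\right)'=\varpi^b f_b,\qquad
\varpi^b(p)=\frac1{F_a(p)},\quad (\varpi^b)'(p)=-\frac{f_a(p)}{F_a(p)^2}.
\end{equation}
With $\varpi^a=-(S\varpi^b)'/f_a$, it says that $(g,h)=(\varpi^b,\varpi^a)$ solves
\begin{equation}\label{system}
(Sg)'=-f_a h,\qquad (Dh)'=f_b\, g
\end{equation}
with $g(p)=1/S(p)$ and $h(p)=0$. Since the densities need not be continuous or positive, we take this as the meaning of \eqref{ode}. Solutions are locally absolutely continuous on $I$ and satisfy \eqref{system} almost everywhere. Lemma~\ref{lm:ode} shows that there is exactly one.

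Call a pair $p<q$ in $I$ a \emph{window} if $F_b(p)=1-F_a(q)$ and the solution of \eqref{ode} satisfies $\varpi^b(x)\to0$ as $x\uparrow q$. Restricting to $I$ loses nothing: \eqref{ode} requires $F_a(p)>0$, and then $p<q$ and $F_b(p)=1-F_a(q)$ put both points in $I$.

The following is the main theorem of \cite{Yudovina}.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] If $\kappa_b$ and $\kappa_a$ are finite, then $(\kappa_b,\kappa_a)$ is the unique window. They are finite if and only if a window exists.
\item[(ii)] They are finite whenever there are $x<y$ with
\[
F_b(x)=1-F_a(y),\quad F_b(y)=1-F_a(x),\quad F_b(y)>1-2F_b(x)(1-F_b(x)).
\]
\item[(iii)] For $f_a=f_b=\one_{[0,1]}$ we have $\kappa_b=1-\kappa_a=\kappa$, where $\kappa=w/(w+1)$ and $we^w=e^{-1}$. In this case
\[
\varpi^b(x)=(1-\kappa)\left(\frac1x+\log\frac{1-x}{x}\right),\qquad x\in(\kappa,1-\kappa).
\]
\end{enumerate}
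\end{thm}

The proof is in Section~\ref{section:proof}. Two points about the statement need comment.

\begin{remark}
In \cite{Yudovina} the coefficient in \eqref{ode} is printed upside down, as $f_a/(1-F_b)$. This is a misprint. The equation is derived there from the identity $(F_a\varpi^b)'=-\frac{f_a}{1-F_b}\int_{\kappa_b}^x\varpi^bf_b$, which gives \eqref{ode}. Moreover, the function in (iii), stated in the same theorem, solves \eqref{ode} and not the printed equation.
\end{remark}

\begin{remark}\label{rem:gaps}
If a subinterval of $I$ receives no orders, then $S$, $D$ and all solutions of \eqref{system} are constant on it, so the definition of a window cannot distinguish its points. Uniqueness must then be understood with these points identified, as they are by the change of coordinates $x\mapsto F_b(x)$ in \cite{Yudovina}. When $F_b$ is strictly increasing on $I$, no identification is needed.
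\end{remark}

The proof also explains the function $\varpi^b$. For densities bounded above and below, the following limit law appears in \cite{KY}.

\begin{cor}\label{cor:law}
If the thresholds are finite, the empirical distribution of $\beta_0,\dots,\beta_{n-1}$ converges weakly to the distribution with density $\varpi^bf_b$ on $[\kappa_b,\kappa_a]$.
\end{cor}

We prove this in Section~\ref{section:law}. It is not needed for the theorem.

\section{Solving the differential equation}

The system \eqref{system} is a form of Luckock's equation, and its explicit integration is known \cite{Luckock,Swart}. We derive what we need. Let $g_0$ be a primitive of $-f_a/(S^2D)$ on $I$, and let $h_0=1/(SD)-g_0$. Then
\begin{equation}\label{basic}
g_0'=-\frac{f_a}{S^2D},\qquad h_0'=\frac{f_b}{SD^2},\qquad g_0+h_0=\frac1{SD}.
\end{equation}
In particular, $g_0$ is nonincreasing and $h_0$ is nondecreasing. Put
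\[
m=\inf_I g_0+\inf_I h_0\in[-\infty,\infty).
\]

\begin{lem}\label{lm:ode}
The solutions of \eqref{system} are the pairs $(Cg_0+c,\ Ch_0-c)$ with $C,c$ constant. The solution of \eqref{ode} is
\begin{equation}\label{solution}
\varpi^b=D(p)\bigl(g_0+h_0(p)\bigr),\qquad \varpi^a=D(p)\bigl(h_0-h_0(p)\bigr),
\end{equation}
and $p,q\in I$ form a window if and only if
\begin{equation}\label{window}
D(p)=S(q),\qquad h_0(p)+g_0(q)=0.
\end{equation}
If $m<0$, a window exists.
\end{lem}

\begin{proof}
Expanded, \eqref{system} reads $Sg'=-f_a(g+h)$ and $Dh'=f_b(g+h)$, so the listed pairs are solutions. Conversely, these equations give $(SD(g+h))'=0$. Hence $g+h=C/(SD)$ for some constant $C$, and then $g'=Cg_0'$. The initial conditions force $C=D(p)$ and $c=Ch_0(p)$. This gives \eqref{solution}, and hence \eqref{window}. Note that \eqref{window} implies $p<q$, since $h_0(p)+g_0(q)\ge h_0(p)+g_0(p)>0$ for $q\le p$.

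By \eqref{basic}, $g_0$ is a locally Lipschitz function of $S$, and $h_0$ of $D$. So if we choose $p,q$ with $D(p)=S(q)=v$, then $h_0(p)+g_0(q)$ is a continuous function of $v\in(0,1)$. It is positive at the level where $S$ and $D$ cross, because there we may take $p=q$. It tends to $m$ as $v\uparrow1$. If $m<0$, it therefore has a zero.
\end{proof}

\section{The weight of the book}

Let $\CF_n$ be generated by the first $n$ arrivals. Define the drift of an adapted process $X$ by
\[
\Delta_nX=2\,\BE[X_{n+1}-X_n\mid\CF_n];
\]
the factor 2 cancels the probability $1/2$ of each type of order. If $X$ has bounded increments, the strong law for martingales gives
\begin{equation}\label{lln}
\sum_{k<n}\Delta_kX=2X_n+o(n).
\end{equation}

Give weight $g(x)$ to a bid at price $x$, and weight $h(x)$ to an ask at price $x$, where $gf_b$ and $hf_a$ are integrable. Let $L_n$ be the total weight of the book at time $n$. An arriving bid either joins the book below $\alpha_n$ or, with probability $D(\alpha_n)$, removes the ask at $\alpha_n$. Asks behave symmetrically. Therefore
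\begin{equation}\label{drift}
\Delta_nL=\left[\int_{-\infty}^{\alpha_n}gf_b-D(\alpha_n)h(\alpha_n)\right]
+\left[\int_{\beta_n}^{\infty}hf_a-S(\beta_n)g(\beta_n)\right],
\end{equation}
where $g$ and $h$ are zero outside $I$ and at $\pm\infty$. The system \eqref{system} says precisely that the two brackets do not depend on $\alpha_n,\beta_n\in I$.

The next lemma is the main step.

\begin{lem}\label{lm:key}
Let $(p,q)$ be a window, and use the weights $g=\varpi^b\one_{[p,q]}$ and $h=\varpi^a\one_{[p,q]}$. Then
\[
\#\{k<n:\beta_k<p\}=o(n),\qquad \#\{k<n:\alpha_k>q\}=o(n),\qquad L_n=o(n).
\]
\end{lem}

\begin{proof}
By \eqref{basic}--\eqref{window}, on $[p,q]$ the weight $g$ decreases from $1/S(p)$ to $0$, and $h$ increases from $0$ to $1/D(q)$. Integrating \eqref{system} gives
\begin{equation}\label{integrated}
\int_{-\infty}^x gf_b=D(x)h(x),\qquad \int_x^\infty hf_a=S(x)g(x),\qquad p\le x\le q.
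\end{equation}
In particular, $gf_b$ and $hf_a$ both have integral 1. So the first bracket in \eqref{drift} is $0$ if $\alpha_n\le q$ and $1$ otherwise, and the second is $0$ if $\beta_n\ge p$ and $1$ otherwise:
\begin{equation}\label{driftL}
\Delta_nL=\one\{\beta_n<p\}+\one\{\alpha_n>q\}.
\end{equation}

Let $K_n$ be the number of bids in $[p,q]$ minus the number of asks in $(-\infty,q]$. An arriving bid never decreases $K$. It increases $K$ by one if its price is in $[p,q]$, whether it joins the book or removes an ask. It also does so if its price is above $q$ and $\alpha_n\le q$. An arriving ask decreases $K$ by at most one, and leaves $K$ unchanged if its price is above $q$. Since $D(p)=S(q)$,
\[
\Delta_nK\ge D(p)-D(q)\one\{\alpha_n>q\}-S(q)=-D(q)\one\{\alpha_n>q\}.
\]

Now set $G=L+K/D(q)$. This process has bounded increments, and
\begin{equation}\label{G}
\Delta_nG\ge\one\{\beta_n<p\},\qquad G_n\le0\ \text{ whenever }\beta_n<p.
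\end{equation}
For the second claim, note that when $\beta_n<p$ the only orders contributing to $G_n$ are asks at prices $x\le q$, and each contributes $h(x)-1/D(q)\le0$.

Let $j$ be the last time before $n$ with $\beta_j<p$; if there is none, the first count in the lemma is zero. By \eqref{G} and \eqref{lln},
\[
\#\{k<n:\beta_k<p\}\le1+\sum_{k<j}\Delta_kG=1+2G_j+o(n)\le o(n).
\]
Here we used that the error in \eqref{lln} at time $j$ is $o(n)$ uniformly in $j\le n$. The estimate for $\alpha$ follows by symmetry. Then \eqref{driftL} and \eqref{lln} give $L_n=o(n)$.
\end{proof}

When $m\ge0$, we can instead use nonnegative weights on the whole of $I$.

\begin{lem}\label{lm:infinite}
If $m\ge0$, then infinitely often one side of the book is empty. In particular, $\kappa_b=-\infty$ or $\kappa_a=\infty$.
\end{lem}

\begin{proof}
Choose $c$ so that $g=g_0+c$ and $h=h_0-c$ are both nonnegative on $I$. They are then strictly positive, since by \eqref{basic} neither attains its infimum. Integrating \eqref{system} and dropping a nonnegative boundary term gives
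\[
\int_{-\infty}^xgf_b\le D(x)h(x),\qquad \int_x^\infty hf_a\le S(x)g(x),\qquad x\in I.
\]
Together with monotonicity, this shows that $gf_b$ and $hf_a$ are integrable. By \eqref{drift}, it also shows that $\Delta_nL\le0$ when both sides of the book are nonempty. So $L$, started at any time $k$ and stopped when a side is first empty, is a nonnegative supermartingale. Hence $L_n$ converges on the event that both sides are nonempty from time $k$ onwards.

But $L_n$ does not converge. Fix $x\in I$. At each time, $\alpha_n>x$ or $\beta_n<x$. In the first case an arriving bid below $x$ joins the book, and in the second an arriving ask above $x$ does. Thus, with conditional probability at least $\frac12\min(F_b(x),1-F_a(x))$, the next arrival raises $L$ by at least $\min(g(x),h(x))>0$. This happens infinitely often.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:proof}

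\begin{proof}[Proof of (i)]
If the thresholds are finite with positive probability, then $m<0$ by Lemma~\ref{lm:infinite}, and a window exists by Lemma~\ref{lm:ode}. It remains to show that any window $(p,q)$ equals $(\kappa_b,\kappa_a)$ almost surely. We use the weights of Lemma~\ref{lm:key}.

A bid priced below $x$ can be executed at step $k+1$ only if $\beta_k<x$. Indeed, either it is the highest bid, or it has just arrived at a price above $\alpha_k>\beta_k$. So at most $\#\{k<n:\beta_k<x\}$ such bids are executed by time $n$.

Suppose $F_b(x)<F_b(p)$. The number of bids that have arrived in $(x,p)$ grows linearly, and by Lemma~\ref{lm:key} only $o(n)$ of them are executed. Hence $\beta_n>x$ eventually, and $\kappa_b\ge x$.

Suppose $F_b(x)>F_b(p)$. On the event $\kappa_b>x$, only finitely many bids below $x$ are ever executed, so by the strong law of large numbers
\[
L_n\ge\frac n2\int_p^xgf_b+o(n).
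\]
The integral is positive: it equals $D(x)h(x)>0$ if $x\le q$, and $1$ otherwise. This contradicts $L_n=o(n)$, so $\kappa_b\le x$.

Letting $x$ range over the rationals, we get $F_b(\kappa_b)=F_b(p)$. By symmetry, $F_a(\kappa_a)=F_a(q)$. So the thresholds are finite and equal $p$ and $q$, with the identification of Remark~\ref{rem:gaps} where it applies.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $s=S(x)=D(y)$ and $v=D(x)=S(y)$. The hypothesis reads $s<2v(1-v)$. It forces $0<v<1$, so $x,y\in I$. Since $D\le v$ on $[x,y]$, \eqref{basic} gives
\[
h_0(x)+g_0(y)=\frac1{sv}-\int_x^y\frac{f_a}{S^2D}\le\frac1{sv}-\frac1v\left(\frac1s-\frac1v\right)=\frac1{v^2}.
\]
To the right of $y$ we have $D\le s$, so $g_0(y)-\inf g_0\ge\frac1s\left(\frac1v-1\right)$. By symmetry, $h_0(x)-\inf h_0$ obeys the same bound. Therefore
\[
m\le\frac1{v^2}-\frac{2(1-v)}{sv}=\frac{s-2v(1-v)}{sv^2}<0.
\]
A window exists by Lemma~\ref{lm:ode}, and (i) applies.
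\end{proof}

\subsection{Calculations for uniform prices}

\begin{proof}[Proof of (iii)]
Here $S(x)=x$ and $D(x)=1-x$, and \eqref{basic} is satisfied by
\[
g_0(x)=\frac1x+\log\frac{1-x}{x},\qquad h_0(x)=g_0(1-x).
\]
The conditions \eqref{window} become $q=1-p$ and $h_0(p)=0$. In terms of $w=p/(1-p)$, the second is $1+w+\log w=0$, that is, $we^w=e^{-1}$. So $(\kappa,1-\kappa)$ is a window, and by (i) it is the pair of thresholds. Finally, \eqref{solution} gives $\varpi^b=(1-\kappa)g_0$.
\end{proof}

\section{Distribution of the highest bid}\label{section:law}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
Keep the notation of Lemma~\ref{lm:key}. We first note that the book holds $o(n)$ orders in $[p,q]$. At most $L_n/\epsilon=o(n)$ of them have weight at least $\epsilon$. The others are bounded by the number of arrivals in $[p,q]$ with weight below $\epsilon$. The rate of such arrivals tends to $0$ with $\epsilon$, because on $[p,q]$ the weight $g$ vanishes only where $F_a=F_a(q)$, and $h$ only where $F_b=F_b(p)$.

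Fix $x\in(p,q)$; no order has price exactly $x$. Let $\tilde L_n$ be the total weight of the orders above $x$. Let $\tilde K_n$ be the number of bids in $[p,x]$ minus the number of asks there. Both are $o(n)$. When $p\le\beta_k<\alpha_k\le q$, which holds for all but $o(n)$ times $k<n$, equations \eqref{drift} and \eqref{integrated} give
\begin{align*}
\Delta_k\tilde L&=S(x)g(x)\one\{\beta_k<x\}-D(x)h(x)\one\{\alpha_k>x\},\\
\Delta_k\tilde K&=D(p)-S(x)\one\{\beta_k<x\}-D(x)\one\{\alpha_k>x\}.
\end{align*}
Since $S(x)(g(x)+h(x))=D(p)/D(x)$, at these times
\[
\Delta_k\bigl(\tilde L-h(x)\tilde K\bigr)=\frac{D(p)}{D(x)}\Bigl(\one\{\beta_k<x\}-D(x)h(x)\Bigr).
\]
At the remaining times the drift is bounded. By \eqref{lln},
\[
\frac1n\,\#\{k<n:\beta_k<x\}\to D(x)h(x)=\int_p^x\varpi^bf_b .
\]
This holds simultaneously for all rational $x\in(p,q)$, and the right-hand side increases continuously from 0 to 1.
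\end{proof}

\section{Discussion and future work}

The function $\varpi^b$ has two roles. It describes the long-run law of the highest bid, and it is also the weight that makes the book driftless between the thresholds. Working with the second role lets us find the thresholds before knowing that any limiting distribution exists. Uniqueness of the window then needs no separate argument, and we obtain an exact criterion: both thresholds are finite if and only if $m<0$.

Our estimates are on the scale of the law of large numbers, and they do not establish recurrence. For positive recurrence of books restricted to smaller intervals, see \cite{KY,Swart}. Swart \cite{Swart} conjectures that the whole configuration of orders between the thresholds converges in law. It would be interesting to know whether \eqref{driftL} and \eqref{G} can be used to approach this.

\end{document}
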